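\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[sort]{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\crefname{observation}{Observation}{Observations}

\DeclareMathOperator{\bp}{bp}
\DeclareMathOperator{\ba}{ba}
\DeclareMathOperator{\mm}{mm}
\newcommand{\MASM}[1]{\textsc{Max-ASM}\ensuremath{(#1)}}
\newcommand{\ASR}[1]{\textsc{ASR}\ensuremath{(#1)}}
\newcommand{\optprob}[3]{%
  \begin{center}\begin{minipage}{0.9\linewidth}
  #1\\ \textbf{Input:} #2\\ \textbf{Task:} #3
  \end{minipage}\end{center}}

\title{Tight Approximation Thresholds for Maximum-Size\\ and Minimax Almost Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
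Building on the penalizing components that Boehmer et al.\ [arXiv 2021] designed for changing matching markets, we determine how well several kinds of almost stable matchings can be approximated. In a marriage instance with $n$ agents, finding a maximum-cardinality matching with the fewest blocking pairs is NP-hard to approximate within $n^{2-\varepsilon}$. This improves the bound $n^{1-\varepsilon}$ of Bir\'o et al.\ [TCS 2010], and the exponent is optimal. We then turn to the minimax objective of Glitzner and Manlove [arXiv 2026], that is, the largest number of blocking pairs containing a single agent. For lists of length at most $d$, the best polynomial-time ratio is exactly $d-1$ for maximum-cardinality marriage. For roommates and $d\ge5$, it is exactly $\lfloor d/2\rfloor$ if $d$ is odd and at most one less if $d$ is even. For unbounded lists, neither minimax problem admits a sublinear ratio unless FPT${}={}$W[1].
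\end{abstract}

\section{Introduction}
A market maker usually wants a matching that nobody has a reason to leave and that serves as many participants as possible. Often, one cannot have both. Think of a clearinghouse that assigns junior doctors to posts. If participants may rule out some partners, then the stable matchings can be only half as large as a largest matching. The clearinghouse may therefore decide to fill as many posts as it can and to tolerate some blocking pairs. If the participants do not split into two sides, as when allocating double rooms, then there may be no stable matching at all.

Such situations are modeled by \emph{almost stable} matchings. \citet{BMM10} asked for a maximum-cardinality matching in a marriage instance with the fewest blocking pairs, or with the fewest agents in blocking pairs. \citet{GM26} recently proposed to protect the worst-off agent instead, by minimizing the largest number of blocking pairs that contain one agent. All these problems are NP-hard, and the known bounds on their approximability are far apart. For the number of blocking pairs, the lower bound has stood at $n^{1-\varepsilon}$ since the problem was introduced, against a quadratic upper bound. For the minimax objective, a constant lower bound faces a linear upper bound.

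In this work, we close these gaps. First, we show that, up to a factor $n^{\varepsilon}$, no efficient algorithm has a better guarantee on the number of blocking pairs than an arbitrary maximum-cardinality matching. Second, we locate the approximation threshold of the minimax objective as a function of the list length, both for marriage and for roommates. Third, we rule out sublinear ratios when lists may be long.

\subsection{Related Work}
Our technique comes from \citet{BHN21}, who study how to adapt a stable matching to a changed market. To prove \textsc{Incremental Almost Stable Marriage} hard, they force certain agents to be matched by means of catch agents and a \emph{penalizing component}. This component consists of layers of agents, with consecutive layers completely joined. An agent that stays unmatched blocks with a whole layer. An agent that enters the component displaces somebody in every layer, which their bound on the distance to the old matching forbids. They do not consider approximation.

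The closest results on our problems are the following. \citet{BMM10} proved that the minimum number of blocking pairs, and of blocking agents, over maximum-cardinality matchings is NP-hard to approximate within $n^{1-\varepsilon}$. \citet{HIM09} obtained the same bound for blocking pairs with lists of length three. \citet{GJRSZ20} proved W[1]-hardness, and \citet{CRS25} excluded every ratio that depends only on the optimum, even for parameterized algorithms. \citet{GM26} showed that it is NP-complete to decide whether the minimax optimum is at most one, for both marriage and roommates and for lists of constant length. This excludes ratios below two; we know of no earlier lower bound that grows with the instance. They also gave an approximation algorithm, and roommates instances whose minimax optimum is $\log_3 n$. The total number of blocking pairs in roommates instances \citep{ABM06,BMM12,CHSY18} is not the subject of this paper.

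Besides the penalizing component, we use some standard ingredients. Long alternating paths that a perfect matching must switch as a whole, and the replication of conflicts to widen a gap, appear in earlier reductions \citep{BMM10,HIM09,CRS25}. Selecting the vertices and edges of a clique by separate gadgets is also common \citep{GJRSZ20}. Cyclic preferences are the classical source of marriage instances with many stable matchings and of roommates instances with none (see \citealp{ABM06,Manlove13}).

\subsection{Our Contributions}
Our problems have no old matching, so something else has to stop a displacement from running through the layers and vanishing. In \Cref{se:marriage}, maximum cardinality does this. It also lets us make \emph{both} of two completely joined layers dissatisfied, so the penalty becomes quadratic in the number of agents spent. This yields the bound $n^{2-\varepsilon}$ for blocking pairs and the exact threshold $d-1$ for the minimax objective.

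In roommates instances every matching is feasible. In \Cref{se:roommates}, we let parity stop the displacement: the layers end in rings with an odd number of agents. We give one such penalizing component with short lists and one whose size is linear in the penalty, however many agents it watches. The first gives the threshold for bounded lists. In \Cref{se:long}, we combine the second with a gadget that lets many options share the same layers, and thereby exclude sublinear ratios. \Cref{t:overview} summarizes the results.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c|c}
 & excluded before & excluded here & achievable\\ \hline
\MASM{\bp} & $n^{1-\varepsilon}$ & $n^{2-\varepsilon}$ (Th.~\ref{th:pairs}) & $n^2/4$\\
\MASM{\ba} & $n^{1-\varepsilon}$ & $o(n)^\dagger$ (Th.~\ref{th:long}) & $n$\\
\MASM{\mm} & $2-\varepsilon$ & $o(n)^\dagger$ (Th.~\ref{th:long}) & $n$\\
\quad lists of length $\le d$ & $2-\varepsilon$ & $d-1-\varepsilon$ (Th.~\ref{th:marriage-d}) & $d-1$ (Pr.~\ref{pr:marriage})\\ \hline
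\ASR{\mm} & $2-\varepsilon$ & $o(n)^\dagger$ (Th.~\ref{th:long}) & $n/2$\\
\quad lists of length $\le d$ & $2-\varepsilon$ & $\lfloor (d-1)/2\rfloor-\varepsilon$ (Th.~\ref{th:roommates-d}) & $\lfloor d/2\rfloor$ (Pr.~\ref{pr:roommates})
\end{tabular}
\caption{Polynomial-time approximation ratios; the problems are defined in \Cref{se:prelims}. Entries marked with $\dagger$ assume FPT${}\neq{}$W[1] and become $n^{1-\varepsilon}$ under P${}\neq{}$NP. All other lower bounds assume P${}\neq{}$NP. The earlier bounds are due to \citet{BMM10} and, for $\mm$ and sufficiently large $d$, to \citet{GM26}.}
\label{t:overview}
\end{table}

\section{Preliminaries}\label{se:prelims}
We write $[k]=\{1,\dots,k\}$. A \emph{roommates instance} consists of $n$ agents, each with a strict preference list over the agents it \emph{accepts}. Acceptability is symmetric. The lists are \emph{complete} if every agent accepts all others. In a \emph{marriage instance}, the agents are men and women, and every acceptable pair consists of a man and a woman. A set inside a preference list stands for its members in an arbitrary fixed order.

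A \emph{matching} $M$ is a set of disjoint acceptable pairs. It \emph{covers} the agents in these pairs and is \emph{perfect} if it covers everyone. Each agent prefers any acceptable agent to being unmatched. An acceptable pair \emph{blocks} $M$ if its two agents prefer each other to their situation in $M$, and $M$ is \emph{stable} if no pair blocks it. We use three measures of instability:
\begin{itemize}
\item $\bp(M)$ is the number of blocking pairs;
\item $\ba(M)$ is the number of agents contained in a blocking pair;
\item $\mm(M)$ is the largest number of blocking pairs that contain one and the same agent.
\end{itemize}
Note that $\mm(M)\le\ba(M)\le 2\bp(M)$. For a measure $f$, we consider the following problems.

\optprob{\textsc{Maximum-Size Almost Stable Marriage} (\MASM{f})}{A marriage instance.}{Among all matchings of maximum cardinality, find one that minimizes $f$.}
\optprob{\textsc{Almost Stable Roommates} (\ASR{f})}{A roommates instance.}{Find a matching that minimizes $f$.}

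An algorithm has \emph{ratio} $\rho$ if it always returns a feasible matching whose value is at most $\rho$ times the optimum. Every marriage instance has a stable matching, which can be found in polynomial time \citep{GS62}, and all its stable matchings have the same size \citep{GS85}. In a roommates instance, a stable matching can be found in polynomial time if one exists \citep{Irving85}. So both problems are easy when the optimum is zero, which gives the following.

\begin{observation}\label{ob:zero}
If a feasible matching of value at most $\rho$ can always be found in polynomial time, then ratio $\rho$ can be achieved in polynomial time. In particular, this holds with $\rho=n^2/4$ for \MASM{\bp} and with $\rho=n$ for the measures $\ba$ and $\mm$.
\end{observation}

We reduce from \textsc{3-Sat} and from \textsc{Clique}, both NP-complete. Under the Exponential Time Hypothesis (ETH), \textsc{3-Sat} with $\mu$ clauses cannot be solved in time $2^{o(\mu)}$ \citep{IPZ01}. Unless FPT${}={}$W[1], there is no computable function $h$ such that a clique of size $k$ in an $N$-vertex graph can be detected in time $h(k)\cdot N^{O(1)}$ \citep{DF95}.

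\section{Maximum-Size Almost Stable Marriage}\label{se:marriage}
We begin with the number of blocking pairs. The problem is inapproximable even if a largest matching has just one pair more than a stable one.

\begin{theorem}\label{th:pairs}
For every $\varepsilon>0$, \MASM{\bp} has no polynomial-time algorithm with ratio $n^{2-\varepsilon}$ unless P${}={}$NP. Under the ETH, it has none with ratio $n^2/\log^4 n$. Both statements hold even for instances that have a perfect matching and whose stable matchings leave only two agents unmatched.
\end{theorem}

All our reductions use one gadget, in which a matching selects an option and thereby makes a whole layer of agents dissatisfied.

\paragraph{Choice gadgets.}
A \emph{male choice gadget} has a nonempty set $O$ of \emph{options}, each with a \emph{length} $\ell(o)\ge1$. It consists of a man $x$, a woman $y$, and, for $o\in O$ and $i\in[\ell(o)]$, a man $m^o_i$ and a woman $w^o_i$. We put $w^o_{\ell(o)+1}:=y$. The men $m^o_i$ are the \emph{carriers} of option $o$. Each carrier has a set $T(m_i^o)$ of women outside the gadget, his \emph{targets}, which the reductions will specify. The preferences are
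\begin{align*}
x&:\ \{w^o_1\mid o\in O\}; & y&:\ \{m^o_{\ell(o)}\mid o\in O\};\\
m^o_i&:\ w^o_i\succ T(m^o_i)\succ w^o_{i+1}\quad (i\in[\ell(o)]); & w^o_1&:\ m^o_1\succ x;\\
w^o_i&:\ m^o_{i-1}\succ m^o_i\quad (2\le i\le \ell(o)).
\end{align*}
In the \emph{loud} variant, the lists in the last line are reversed. The women of the gadget, including $y$, are its \emph{guarded} agents; they accept nobody outside the gadget. A \emph{female} choice gadget arises by exchanging the roles of men and women. For $o\in O$, define
\[
M_o:=\{\{x,w^o_1\}\}\cup\{\{m^o_i,w^o_{i+1}\}\mid i\in[\ell(o)]\}\cup\{\{m^p_i,w^p_i\}\mid p\in O\setminus\{o\},\ i\in[\ell(p)]\}.
\]
This is a perfect matching of the gadget. A matching that contains $M_o$ \emph{selects} $o$.

\begin{lemma}\label{le:choice}
A matching that covers all guarded agents of a choice gadget selects an option. If a matching selects $o$, then:
\begin{enumerate}
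\item[(a)] the carriers of $o$ prefer their targets to their partners, and all other carriers of the gadget have their first choice;
\item[(b)] the only blocking pair inside the gadget is $\{m^o_1,w^o_1\}$, except that in the loud variant the blocking pairs inside the gadget are the disjoint pairs $\{m^o_i,w^o_i\}$ with $i\in[\ell(o)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a male gadget. It has as many men as women, and its women accept only its men. So if all its women are covered, then all its men are matched inside it. Let $w^o_1$ be the partner of $x$. Then $m^o_1$ must be matched to $w^o_2$, and by induction $m^o_i$ is matched to $w^o_{i+1}$ for all $i$. For $p\neq o$, woman $w^p_1$ must be matched to $m^p_1$, and by induction $w^p_i$ is matched to $m^p_i$ for all $i\in[\ell(p)]$. Thus $o$ is selected, and (a) can be read off the lists.

For $p\neq o$, neither $\{x,w^p_1\}$ nor $\{m^p_i,w^p_{i+1}\}$ blocks, because $w^p_1$ and $m^p_i$ have their first choices. The remaining pairs outside $M_o$ are the pairs $\{m^o_i,w^o_i\}$. Here the man prefers the woman to his partner, and the woman prefers the man to her partner exactly if $i=1$ or the gadget is loud.
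\end{proof}

\paragraph{The market of a formula.}
Let $\varphi$ be a formula with $\mu$ clauses of at most three literals each. We may assume that every variable occurs with both signs, so there are at most $3\mu/2$ variables. For $s\ge1$, we construct a marriage instance $\mathcal I(\varphi,s)$.

Each clause gets a male choice gadget with one option of length $s$ for every literal occurrence $\lambda$ in the clause. Let $X_\lambda$ be the set of carriers of this option. Each variable gets a female choice gadget with the options \emph{true} and \emph{false}. The length of a truth value is $s$ times the number of literal occurrences that it falsifies, and we split its carriers into one set $Y_\lambda$ of size $s$ for each such occurrence $\lambda$. Finally, we join the layers $X_\lambda$ and $Y_\lambda$ completely: every man in $X_\lambda$ has the targets $Y_\lambda$, and every woman in $Y_\lambda$ has the targets $X_\lambda$.

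There are at most $5\mu/2$ gadgets. Every gadget contributes two agents and every literal occurrence a further $4s$, so $s\le n\le 17s\mu$. All lists have length at most $s+2$, and those of guarded agents have length at most three. Selecting arbitrary options gives a perfect matching.

\begin{lemma}\label{le:formula}
The instance $\mathcal I(\varphi,s)$ has the following properties.
\begin{enumerate}
\item[(a)] If $\varphi$ is satisfiable, then some perfect matching $M$ has $\mm(M)=1$ and $\bp(M)\le5\mu/2$. With loud gadgets, $\mm(M)=1$ still holds.
\item[(b)] If $\varphi$ is unsatisfiable, then every matching $M$ that covers all guarded agents has $\bp(M)\ge s^2$ and $\mm(M)\ge s$. With loud gadgets, $\mm(M)\ge s+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \Cref{le:choice}, a matching that covers all guarded agents selects a truth assignment and one literal occurrence in each clause. By \Cref{le:choice}(a), all $s^2$ pairs between $X_\lambda$ and $Y_\lambda$ block if $\lambda$ is selected and false, and none of them blocks otherwise.

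(a) Select a satisfying assignment and a true literal in each clause. Then only pairs inside gadgets block, and the claim follows from \Cref{le:choice}(b).

(b) The selected assignment violates some clause, so the occurrence $\lambda$ selected in this clause is false. Every man in $X_\lambda$ then blocks with the $s$ women in $Y_\lambda$. With loud gadgets, he also blocks with his first choice.
\end{proof}

\begin{proof}[Proof of \Cref{th:pairs}]
We first modify $\mathcal I(\varphi,s)$ so that its stable matchings are almost perfect. Call the agents $x$ and $y$ of a gadget its \emph{ends}; one of them is a man and the other a woman. Arrange the gadgets in a sequence with the variable gadgets first. For any two consecutive gadgets, add a \emph{link} between the female end of the earlier one and the male end of the later one: these two agents become each other's first choice.

The links together with all pairs $\{m^o_i,w^o_i\}$ form a matching that misses exactly two agents. It is stable, because every other acceptable pair contains a carrier or an agent $w^o_1$, and these have their first choices.

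Every acceptable pair between two gadgets joins a man of the later gadget to a woman of the earlier one. So a perfect matching matches the men of the first gadget inside it, which uses up its women. By induction, it matches every gadget internally. Hence the links create no new perfect matchings, and they add fewer than $5\mu/2$ blocking pairs to each old one. By \Cref{le:formula}, the optimum is at most $5\mu$ if $\varphi$ is satisfiable and at least $s^2$ otherwise. Since $n\le17s\mu$, we have
\[
\frac{s^2}{5\mu}\ \ge\ \frac{n^2}{1445\,\mu^3},
\]
and any algorithm with a ratio below the right-hand side decides whether $\varphi$ is satisfiable.

For the first statement, let $s=\mu^{\lceil4/\varepsilon\rceil}$. The reduction takes polynomial time, and $\mu\le n^{\varepsilon/4}$. So the right-hand side exceeds $n^{2-\varepsilon}$ for large $\mu$.

For the second statement, let $s=2^{\lceil\mu^{4/5}\rceil}$. Then $\mu^3\le(\log n)^{15/4}$, so the right-hand side exceeds $n^2/\log^4n$ for large $\mu$. A running time polynomial in $n$ is $2^{O(\mu^{4/5})}$, which contradicts the ETH.
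\end{proof}

The loud gadgets settle the minimax objective for every list length $d\ge3$.

\begin{theorem}\label{th:marriage-d}
For every $d\ge3$, it is NP-hard to distinguish instances of \MASM{\mm} with optimum at most $1$ from instances with optimum at least $d-1$, even if all lists have length at most $d$.
\end{theorem}
\begin{proof}
Take $\mathcal I(\varphi,d-2)$ with loud gadgets. Its maximum-cardinality matchings are perfect, so \Cref{le:formula} applies to them.
\end{proof}

A simple algorithm meets this bound.

\begin{proposition}\label{pr:marriage}
For lists of length at most $d$, \MASM{\mm} has a polynomial-time algorithm with ratio $d-1$.
\end{proposition}
\begin{proof}
A matched agent is in at most $d-1$ blocking pairs. By \Cref{ob:zero}, it thus suffices to find a maximum-cardinality matching in which no unmatched agent is in a blocking pair. Let $C$ be a minimum vertex cover of the acceptable pairs. By K\H{o}nig's theorem, every maximum-cardinality matching covers $C$, and each of its pairs contains exactly one agent of $C$.

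Start with any maximum-cardinality matching. As long as an unmatched agent $a$ is in a blocking pair $\{a,b\}$, replace the pair containing $b$ by $\{a,b\}$. Here $a\notin C$ and hence $b\in C$, so $b$ is indeed matched and the size does not change. Moreover, $b$ improves and all other agents of $C$ keep their partners. So we stop after at most $dn$ steps.
\end{proof}

\section{Almost Stable Roommates}\label{se:roommates}
We now drop the requirement of maximum cardinality and allow arbitrary roommates instances.

\begin{theorem}\label{th:roommates-d}
For every $d\ge5$, it is NP-hard to distinguish instances of \ASR{\mm} with optimum at most $1$ from instances with optimum at least $\lfloor(d-1)/2\rfloor$, even if all lists have length at most $d$.
\end{theorem}

To reuse \Cref{le:formula}, we must force the guarded agents to be covered. Let $\mathcal I$ be an instance, $Z$ a set of its agents, and $t\ge1$. We extend $\mathcal I$ to an instance $\mathcal I'$ by adding new agents, where the only change to the old lists is that agents from $Z$ append new agents at the end. The new agents form a \emph{$t$-penalizing component for $Z$} if the following two conditions hold.
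\begin{enumerate}
\item[(P1)] The new agents have a perfect matching $Q$ such that, for every matching $M$ of $\mathcal I$ that covers $Z$, no blocking pair of $M\cup Q$ contains a new agent.
\item[(P2)] If a matching $M'$ of $\mathcal I'$ does not match every agent of $Z$ to an old agent, then $\mm(M')\ge t$.
\end{enumerate}

\begin{observation}\label{ob:transfer}
Let $\mathcal I'$ arise from $\mathcal I$ by adding a $t$-penalizing component for $Z$. Every perfect matching of $\mathcal I$ extends to a perfect matching of $\mathcal I'$ with the same blocking pairs. If every matching of $\mathcal I$ that covers $Z$ has $\mm\ge t$, then so does every matching of $\mathcal I'$.
\end{observation}
\begin{proof}
The first claim is (P1). For the second, by (P2) we only need to consider matchings $M'$ that match all of $Z$ to old agents. Then no old agent has a new partner. So $M'$ restricts to a matching of $\mathcal I$ that covers $Z$, and the blocking pairs of this restriction also block $M'$.
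\end{proof}

Our components end in rings. A \emph{$t$-ring} consists of agents $r_0,\dots,r_{2t}$ with the lists
\[
r_i:\ r_{i+1}\succ r_{i+2}\succ\dots\succ r_{i+2t},
\]
where indices are taken modulo $2t+1$. The \emph{head} $r_0$ may in addition accept one agent outside the ring, its \emph{catch agent}, who is then its first choice.

\begin{lemma}\label{le:ring}
If a matching pairs the head of a $t$-ring with its catch agent and contains $\{r_i,r_{i+t}\}$ for all $i\in[t]$, then no ring agent is in a blocking pair. If a matching does not pair the head with a catch agent, then some ring agent is in at least $t$ blocking pairs.
\end{lemma}
\begin{proof}
Place the ring agents clockwise on a circle, so that each of them ranks the others by clockwise distance. In the first case, the head has its first choice. After removing the head from the circle, each agent has its partner at distance $t$. The two clockwise distances between two agents add up to $2t$, so they cannot both be less than $t$.

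In the second case, ring agents are matched only among themselves, so some ring agent $r$ is unmatched. For every matched pair $\{a,b\}$ in the ring, $r$ lies on the clockwise arc from $a$ to $b$ or on the one from $b$ to $a$. Hence $a$ or $b$ blocks with $r$. Every other unmatched ring agent blocks with $r$ as well. Thus at least half of the $2t$ other agents block with $r$.
\end{proof}

\begin{lemma}\label{le:penalize}
For all $\mathcal I$, $Z$, and $t$, each of the following can be constructed in time polynomial in $t$ and the size of $\mathcal I$:
\begin{enumerate}
\item[(a)] a $t$-penalizing component for $Z$ in which new agents have lists of length at most $2t+1$ and every agent of $Z$ appends $t$ agents;
\item[(b)] a $t$-penalizing component for $Z$ with $6t+2$ agents.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every $z\in Z$ appends a private layer of new agents $c_{z,1},\dots,c_{z,t}$. Agent $c_{z,i}$ is the catch agent of a new $t$-ring with head $h_{z,i}$ and has the list $z\succ h_{z,i}$. Let $Q$ pair each head with its catch agent and match the rest of each ring as in \Cref{le:ring}. Then (P1) holds by that lemma and because $z$ prefers every old partner to its layer.

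For (P2), suppose that $z\in Z$ has no old partner. If $z$ is unmatched, then it blocks with all $t$ agents of its layer. If $z$ is matched to $c_{z,i}$, then $h_{z,i}$ has lost its catch agent, and \Cref{le:ring} applies.

(b) We add two layers $U=\{u_1,\dots,u_{2t}\}$ and $V=\{v_1,\dots,v_{2t}\}$, and one $t$-ring with head $h$ and catch agent $c$. These are $6t+2$ agents. Every agent of $Z$ appends $c\succ V$, and the remaining lists are
\begin{align*}
u_i&:\ v_i\succ c\succ V\setminus\{v_i\}, & i&\in[2t];\\
v_i&:\ (Z\cup U)\setminus\{u_i\}\succ u_i, & i&\in[2t];\\
c&:\ Z\cup U\succ h.
\end{align*}
The idea is that an unmatched agent blocks with all of $V$ unless the layers are reshuffled, while reshuffled agents block with $c$.

Let $Q$ consist of the pairs $\{u_i,v_i\}$, the pair $\{c,h\}$, and the ring pairs from \Cref{le:ring}. Every new acceptable pair without a ring agent contains an agent of $U$, who has its first choice, or an agent of $Z$, who prefers its old partner. So (P1) holds.

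For (P2), suppose that $z\in Z$ has no old partner. By \Cref{le:ring}, we may assume that $c$ is matched to $h$. Then the $2t+1$ agents in $U\cup\{z\}$ can only have partners in $V$, so one of them, say $a$, is unmatched. Fix $i\in[2t]$. If $v_i$ is unmatched or matched to $u_i$, then $\{a,v_i\}$ blocks. Otherwise, the partner $b$ of $v_i$ lies in $(Z\cup U)\setminus\{u_i\}$ and prefers $c$ to $v_i$. As $c$ prefers $b$ to $h$, the pair $\{b,c\}$ blocks. We have found $2t$ distinct blocking pairs, each containing $a$ or $c$, so one of these two agents is in at least $t$ of them.
\end{proof}

\begin{proof}[Proof of \Cref{th:roommates-d}]
Let $t=\lfloor(d-1)/2\rfloor\ge2$. Take $\mathcal I(\varphi,t)$ and add the component from \Cref{le:penalize}(a) for the set of guarded agents. Old agents now have lists of length at most $t+3\le2t+1$, so all lists have length at most $2t+1\le d$. By \Cref{le:formula,ob:transfer}, the optimum is at most $1$ if $\varphi$ is satisfiable and at least $t$ otherwise.
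\end{proof}

For odd $d$, \Cref{th:roommates-d} is exactly tight by the next proposition. We claim no novelty for its algorithmic part (see the approximation algorithm of \citealp{GM26}) and include the short argument for completeness. Its second part raises their logarithmic worst-case example to a linear one.

\begin{proposition}\label{pr:roommates}
Let $d\ge2$. If all lists have length at most $d$, then a matching with $\mm\le\lfloor d/2\rfloor$ can be found in polynomial time, so \ASR{\mm} admits ratio $\lfloor d/2\rfloor$. Some such instance has no matching of smaller value.
\end{proposition}
\begin{proof}
Split the agents into two sides. While some agent has more than half of its acceptable agents on its own side, move it to the other side. Every move increases the number of acceptable pairs between the sides, so this ends after polynomially many moves. Compute a stable matching of the marriage instance formed by the pairs between the sides. Only pairs within a side can block it, and each agent is in at most $\lfloor d/2\rfloor$ such pairs. The ratio follows from \Cref{ob:zero}. For the last claim, apply \Cref{le:ring} to a $\lfloor d/2\rfloor$-ring without a catch agent.
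\end{proof}

\section{Long Preference Lists}\label{se:long}
Without a bound on the list length, the linear ratios from \Cref{ob:zero} cannot be improved by more than a constant factor.

\begin{theorem}\label{th:long}
Let $g$ be a positive, computable, nondecreasing, and unbounded function, and let $\varepsilon>0$. None of \MASM{\mm}, \MASM{\ba}, and \ASR{\mm} has a polynomial-time algorithm with ratio $n/g(n)$ unless FPT${}={}$W[1], or with ratio $n^{1-\varepsilon}$ unless P${}={}$NP. For \ASR{\mm}, this holds even for complete lists.
\end{theorem}

The instance $\mathcal I(\varphi,s)$ is too large for the first statement, since each conflict has layers of its own. We therefore let all options share a few pairs of layers, which compare numbers.

\paragraph{Ladders.}
Let $N\le 2t$. A \emph{ladder} consists of men $p_0,\dots,p_{2t-1}$ and women $q_0,\dots,q_{2t-1}$. For every \emph{level} $\lambda\in[N]$ and every $i$, the agents $p_i$ and $q_{i+\lambda}$ accept each other, with indices modulo $2t$. The pairs of one level form a perfect matching of the ladder. Men prefer lower levels and women prefer higher levels.

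Carriers are \emph{attached} to a ladder with a \emph{mark} $\alpha\in[N]$. A male carrier gets all women of the ladder as targets, and each of them ranks him below her partner of level $\alpha$ but above her partners of lower levels. A female carrier gets all men of the ladder as targets, and each of them ranks her below his partner of level $\alpha$ but above his partners of higher levels. Carriers with equal marks are ordered arbitrarily. Thus, for a ladder pair of level $\lambda$, the woman prefers a male carrier with mark $\alpha$ to her partner exactly if $\lambda<\alpha$. The man prefers a female carrier with mark $\beta$ to his partner exactly if $\lambda>\beta$.

\paragraph{The market of a graph.}
Let $G$ be a graph on the vertex set $[N]$ with at least one edge, let $2\le k\le N$, and let $t\ge k^2N^2$. We write $\bar a:=N+1-a$. The marriage instance $\mathcal J(G,k,t)$ has two ladders $L_i$ and $\bar L_i$ for each $i\in[k]$, and the following choice gadgets.
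\begin{itemize}
\item For each $i\in[k]$, a female gadget has one option of length two for every vertex $v$. One carrier is attached to $L_i$ with mark $v$, and the other to $\bar L_i$ with mark $\bar v$.
\item For all $i<j$ in $[k]$, a male gadget has one option of length four for every ordered pair $(a,b)$ of adjacent vertices. Its carriers are attached to $L_i$, $\bar L_i$, $L_j$, and $\bar L_j$ with marks $a$, $\bar a$, $b$, and $\bar b$, respectively.
\end{itemize}
There are at most $k^2$ gadgets with at most $8N^2$ agents each, and the ladders have $8kt$ agents. So the number of agents lies between $t$ and $(8k+8)t$. Choosing arbitrary options and levels gives a perfect matching.

\begin{lemma}\label{le:clique}
The instance $\mathcal J(G,k,t)$ has the following properties.
\begin{enumerate}
\item[(a)] If $G$ has a clique of size $k$, then some perfect matching $M$ has $\mm(M)=1$ and $\ba(M)\le2k^2$.
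\item[(b)] Otherwise, every matching $M$ that covers all guarded agents has $\ba(M)\ge\mm(M)\ge t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $v_1,\dots,v_k$ form a clique. Select $v_i$ in the female gadget for $i$ and $(v_i,v_j)$ in the male gadget for $i<j$. Match $L_i$ at level $v_i$ and $\bar L_i$ at level $\bar v_i$. No pair inside a ladder blocks, since the woman rejects a lower level and the man rejects a higher one. A carrier of a selected option has the level of its ladder as its mark, so none of its targets prefers it. All other carriers have their first choice. By \Cref{le:choice}(b), there remains one blocking pair per gadget, and these pairs are disjoint.

(b) By \Cref{le:choice}, $M$ selects an option in every gadget, so ladder agents can only be matched within their ladders. Let $v_1,\dots,v_k$ be the options selected in the female gadgets. As $G$ has no clique of size $k$, there are $i<j$ such that $v_i$ and $v_j$ are equal or nonadjacent. Hence the option $(a,b)$ selected in the male gadget for $i<j$ differs from $(v_i,v_j)$. By symmetry, assume $a\neq v_i$. Then $a>v_i$ or $\bar a>\bar v_i$. So one of the ladders $L_i$ and $\bar L_i$ has an attached man $m$ with mark $\alpha$ and an attached woman $w$ with mark $\beta<\alpha$, both carriers of selected options. Both prefer their targets to their partners.

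Consider any of the $2t$ women $q$ of this ladder. If $q$ is unmatched or matched at a level below $\alpha$, then $\{m,q\}$ blocks. Otherwise, her partner $p$ is matched at a level above $\beta$, and $\{p,w\}$ blocks. These $2t$ blocking pairs are distinct, so $m$ or $w$ is in at least $t$ of them.
\end{proof}

\begin{proof}[Proof of \Cref{th:long}]
For the two marriage problems, we use $\mathcal J(G,k,t)$, whose maximum-cardinality matchings are perfect. For \ASR{\mm}, we add the component from \Cref{le:penalize}(b) for the set of guarded agents. In both cases, $t\le n\le(8k+16)t\le16kt$. By \Cref{le:clique,ob:transfer}, there is a perfect matching of value at most $2k^2$ if $G$ has a clique of size $k$. Otherwise, every feasible matching has value at least $t$.

To obtain complete lists in the roommates instance, append all missing agents to the end of each list. A perfect matching of the original instance keeps its blocking pairs. Conversely, take a matching of the completed instance and delete the pairs that were not acceptable before. Every pair that blocks the result in the original instance also blocks the matching we started with. So the gap is preserved.

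Consequently, an algorithm with a ratio below $n/(32k^3)\le t/(2k^2)$ decides whether $G$ has a clique of size $k$.

Suppose that ratio $n/g(n)$ is achievable. Compute the least $n_k$ with $g(n_k)>32k^3$ and let $t=\max\{k^2N^2,n_k\}$. Then $g(n)>32k^3$, so we solve \textsc{Clique} in time $h(k)\cdot N^{O(1)}$ for a computable function $h$.

Suppose that ratio $n^{1-\varepsilon}$ is achievable. Let $t=N^{\max\{4,\lceil4/\varepsilon\rceil\}}$. Then $k\le N\le n^{\varepsilon/4}$, so $n^{1-\varepsilon}<n/(32k^3)$ for large $N$, and we solve \textsc{Clique} in polynomial time.
\end{proof}

\section{Conclusion}
We carried penalizing components over from changing markets to static ones, with maximum cardinality or parity taking the place of the old matching. This determines the approximability of maximum-size almost stable marriage under all three measures, and that of the minimax objective for roommates, up to the small gaps listed next.

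For roommates with even $d\ge6$, our bounds leave open whether the threshold is $d/2$ or $d/2-1$. For \MASM{\bp}, a factor of $\log^4n$ separates the ETH-based lower bound from the trivial ratio, and we do not know whether some ratio $o(n^2)$ is achievable. Finally, our hard instances depend on long alternating paths. It would be interesting to find structural parameters, small in real markets, under which better guarantees are possible.

\end{document}
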